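\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\R}{\mathbb{R}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\cost}{\operatorname{cost}}

\begin{document}

\title{Alphabetic Trees, Matrix Chains, and Dominance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that building an optimal alphabetic binary tree on $N$ weights, and
finding the cheapest order in which to multiply a chain of $N$ matrices, each
require $\Omega(N \lg N)$ time in the algebraic computation tree model, and
hence on the real RAM. The algorithms of Hu and Tucker (1971) and of Hu and
Shing (1982--84) are therefore optimal. Earlier superlinear bounds covered only
restricted classes of algorithms or variants of the problems. Counting outputs
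cannot give such bounds, because each problem has fewer than $4^N$ possible
answers. Instead we construct instances whose optimal cost is one entry of a
$(\min,+)$ convolution, and whose candidate solutions tie along a long
antidiagonal. Locating the minimum of that antidiagonal is a dominance test,
and this particular test is as hard as recognizing a permutation. Both bounds
remain true for algorithms that need to work only on integer inputs.
\end{abstract}

\section{Introduction}

Must we pay the price of sorting in order to parenthesize a sequence as cheaply
as possible? Two textbook problems have this form. In the alphabetic tree
problem we want the binary search tree of least expected search cost, when all
the data are stored in the leaves. In the matrix chain problem we want the
order of evaluating a product of rectangular matrices that uses the fewest
scalar multiplications. In each case the input is a sequence of $N$ numbers,
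the plain dynamic program takes cubic time, and a much subtler algorithm takes
$O(N \lg N)$ time.

Whether these algorithms can be improved is an old question, studied for
alphabetic trees by Klawe and Mumey~\cite{KM} and by Larmore and
Przytycka~\cite{LP}, and for matrix chains by Ramanan~\cite{Ram}. As far as we
know, the best lower bound for unrestricted real RAM algorithms has remained
the trivial $\Omega(N)$ for both problems. We close both gaps by proving
$\Omega(N \lg N)$.

\paragraph{Alphabetic tree problem.}
The input is a sequence $\vec w = \langle w_1,\dots,w_N\rangle$ of positive
weights. A solution is an ordered binary tree $T$ with $N$ leaves in which every
internal node has two children. If the $i$th leaf from the left has
depth~$\ell_i$, then
$$\cost_T(\vec w) = \sum_{i=1}^N w_i \ell_i ,$$
and we must output a tree of minimum cost. Allowing the leaves to be permuted
gives Huffman's problem.

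Gilbert and Moore~\cite{GM} solved the problem in $O(N^3)$ time, and
Knuth~\cite{Knuth71} in $O(N^2)$ time. The algorithms of Hu and Tucker~\cite{HT}
and of Garsia and Wachs~\cite{GW} can be implemented in $O(N \lg N)$ time, using
only additions and comparisons of weights \cite[Section~6.2.2]{Knuth3}. Klawe
and Mumey~\cite{KM} gave linear-time algorithms for weights that are within a
constant factor of each other or are exponentially separated. They also showed
that a class of methods containing the known $O(N\lg N)$ algorithms is as hard
as sorting. That bound concerns the intermediate structures these methods
build, and does not apply to an algorithm that only outputs the final tree.
Faster algorithms exist for integer weights on machines that sort integers
quickly \cite{LP,HLM}. For Huffman's problem, Belal and Elmasry~\cite{BE} proved
an $\Omega(N \lg N)$ bound on verifying that a given code is optimal.

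\paragraph{Matrix chain problem.}
Here $w_1,\dots,w_N$ are the dimensions of $N-1$ matrices, the $i$th matrix
being $w_i \times w_{i+1}$. We use the standard equivalent form~\cite{HS1}, in
which the $w_i$ are weights on the vertices of a convex $N$-gon. A solution is
a triangulation $T$, and
$$\cost_T(\vec w) = \sum_{\text{triangles } ijl \text{ of } T} w_i w_j w_l .$$

The running time fell from $O(N^3)$~\cite{God} to $O(N^2)$~\cite{FYao} and, in
the work of Hu and Shing \cite{HS1,HS2}, to $O(N \lg N)$. The closest earlier
lower bound is due to Ramanan~\cite{Ram}. He proved $\Omega(N \lg N)$ in the
linear decision tree model for a similar triangulation problem, and pointed out
that an extension of his technique to algebraic decision trees would give the
same bound for matrix chains. Bradford, Choppella, and Rawlins~\cite{BCR} proved
lower bounds for matrix chains in restricted comparison models.

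\paragraph{Convolution and dominance.}
Our method has a parallel in the work of Bremner et al.~\cite{Necklaces} on aligning
necklaces. They express an optimum through the $(\min,+)$ convolution of two
sequences $a$ and $b$, whose $r$th entry $\min_i (a_i + b_{r-i})$ is the least
element on an antidiagonal of the matrix of pairwise sums. Following
Fredman~\cite{FredmanAPSP} and Chan~\cite{Chan}, they then separate the two
sequences: term $i$ is the minimum exactly when
\begin{equation}\label{eq:dom}
  a_j - a_i \;\ge\; b_{r-i} - b_{r-j} \qquad\text{for all } j .
\end{equation}
In other words, a point that depends only on $a$ must dominate, coordinate by
coordinate, a point that depends only on~$b$. Bremner et al.\ apply this
equivalence to short pieces of antidiagonals, where dominance is cheap, and
obtain subquadratic algorithms. (Much faster convolution algorithms have since
been found~\cite{AV}.)

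We apply the same equivalence to one long antidiagonal, where dominance is
expensive. Part of our input is an unsorted vector $\vec x$, which defines the
sequence $a$ implicitly. For alphabetic trees, $a_j$ is the sum of the $j$
smallest entries of~$\vec x$. The rest of the input is fixed and defines~$b$.
The difficulty is to make all the inequalities in \eqref{eq:dom} matter. If $a$
and $b$ are both convex, then only $j = i \pm 1$ matter, and linear-time
selection suffices to check them. We design the fixed weights so that $b$
cancels $a$ along the antidiagonal whenever $\vec x$ is a permutation of a
certain vector~$\vec y$. Then \eqref{eq:dom} says that $\vec x$ is majorized
by~$\vec y$.

\paragraph{Connections to the information bound.}
Fredman~\cite{FredmanSort} showed that a sorting problem on $N$ elements with a
set $\Gamma$ of possible answers can be solved with $\lg|\Gamma| + O(N)$
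comparisons. Our problems have fewer than $4^N$ answers, so one might hope for
decision trees of linear depth. For alphabetic trees, moreover, the inputs on
which a given answer is optimal form a convex cone, so there are no connected
components to count. Our construction shows that such a cone can have a
permutohedron as a cross-section. Yao and Rivest~\cite{YR} showed that
polyhedra with many faces are hard for linear decision trees. To handle
nonlinear computation we intersect the permutohedron with its circumscribed
sphere, which leaves only the vertices, and apply a theorem of
Ben-Or~\cite{BenOr}.

\paragraph{Our results.}
For algebraic computation trees, and for algebraic decision trees of any fixed
degree, we prove:
\begin{enumerate}
\item an $\Omega(N \lg N)$ lower bound for optimal alphabetic trees, and thus
  for optimal binary search trees (Section~\ref{sec:trees}). For alphabetic
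  trees it matches the Hu--Tucker and Garsia--Wachs algorithms.
\item an $\Omega(N \lg N)$ lower bound for Huffman codes on inputs whose optimal
  codewords all have length at most $2 \lg N$ (Section~\ref{sec:trees}).
\item an $\Omega(N \lg N)$ lower bound for the matrix chain problem
  (Section~\ref{sec:chains}). It matches the Hu--Shing algorithm.
\end{enumerate}
The bounds also hold for the expected time of randomized algorithms that never
err. The first and third hold for deterministic algorithms without square roots
that are required to be correct only on positive integers, of unrestricted size.
We make no claim about bounded-error algorithms, or about machines with a floor
function or bit operations on the weights.

\section{Dominance Versus Sorting}
\label{sec:dominance}

This section isolates the property of our instances that makes them hard.

In an \emph{algebraic computation tree}, each internal node either applies one
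of $+,-,\times,\div,\sqrt{\ }$ to inputs, real constants, and earlier results,
or branches on the sign of such a value. A real RAM algorithm with these
operations on reals unrolls into such a tree for each input length. In an
\emph{algebraic decision tree} of fixed degree, each internal node branches on
the sign of an arbitrary polynomial of at most that degree in the inputs. We
call both kinds of trees \emph{programs}. Each leaf of a program names an
output, and the time spent on an input is the length of its path.

\begin{theorem} {\rm \cite{BenOr}} \label{thm:benor}
If a program of height $h$ decides membership in a subset of $\R^n$, then that
subset has at most $2^{O(h+n)}$ connected components.
\end{theorem}

For $\vec x \in \R^n$ and $0 \le c \le n$, let $S_x(c)$ be the sum of the $c$
smallest entries of~$\vec x$. The vector $\vec x$ is \emph{majorized} by
$\vec y$, written $\vec x \prec \vec y$, if $S_x(n) = S_y(n)$ and
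$S_x(c) \ge S_y(c)$ for every~$c$. For real $s$, let
$E_x(s) = \sum_{t=1}^n \max\{x_t - s, 0\}$. The next two facts are
classical~\cite{MOA}; we include their short proofs.

\begin{fact}\label{fact:sphere}
Let $\vec y$ have distinct entries. If $\vec x \prec \vec y$ and
$\sum_t x_t^2 = \sum_t y_t^2$, then $\vec x$ is a permutation of~$\vec y$.
\end{fact}

\begin{proof}
Sort both vectors increasingly, and put $P_c = S_x(c) - S_y(c) \ge 0$. Since
$P_0 = P_n = 0$, summation by parts gives
$$0 = \sum_{t=1}^n (x_t + y_t)(P_t - P_{t-1})
    = -\sum_{t=1}^{n-1} P_t \big( (x_{t+1} - x_t) + (y_{t+1} - y_t) \big).$$
Each $P_t$ in the last sum has a positive multiplier, so every $P_t$ is zero.
\end{proof}

\begin{fact}\label{fact:excess}
Suppose $\sum_t x_t = \sum_t y_t$. Then $\vec x \prec \vec y$ if and only if
$E_x(y_i) \le E_y(y_i)$ for $i = 1,\dots,n$.
\end{fact}

\begin{proof}
Let $L_x(r) = S_x(n) - S_x(n-r)$ be the sum of the $r$ largest entries. We have
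$E_x(s) = \max_r (L_x(r) - rs)$ and $L_x(r) = \min_s (E_x(s) + rs)$. Hence
$\vec x \prec \vec y$ if and only if $E_x \le E_y$ on all of~$\R$. It suffices to
check this at the entries of $\vec y$, for the following reasons. Between
consecutive entries, $E_y$ is linear and $E_x$ is convex. To the right of the
largest entry, $E_y$ is constant and $E_x$ is nonincreasing. To the left of the
smallest, $E_y$ has slope $-n$ and $E_x$ has slope at least~$-n$.
\end{proof}

In each of our problems there are finitely many solutions $T$ for inputs of
length~$N$. The functions $\cost_T$ are homogeneous polynomials of a common
degree, one or three, and each can be evaluated with $O(N)$ operations. Write
$\opt(\vec w) = \min_T \cost_T(\vec w)$.

An \emph{encoding of dimension $n$ and length $N \ge n$} consists of
\begin{itemize}
\item a vector $\vec y \in \R^n$ with distinct entries, and a compact interval
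  $I$ containing them;
\item an affine map $W \colon \R^n \to \R^N$, each coordinate of which depends
  on at most one variable and is positive on~$I^n$; and
\item a number $K$,
\end{itemize}
such that every $\vec x \in I^n$ with $\sum_t x_t = \sum_t y_t$ satisfies
\begin{equation}\label{eq:encoding}
  \opt(W(\vec x)) \ge K \quad\Longleftrightarrow\quad \vec x \prec \vec y .
\end{equation}
Given an encoding, let $\Pi$ be the set of the $n!$ permutations of $\vec y$,
and let
$$X = \Big\{ \vec x \in I^n : \sum_t x_t = \sum_t y_t,\
                              \sum_t x_t^2 = \sum_t y_t^2 \Big\}.$$
By Fact~\ref{fact:sphere},
\begin{equation}\label{eq:points}
  \{\vec x \in X : \opt(W(\vec x)) \ge K\} = \Pi .
\end{equation}

\begin{theorem}\label{thm:real}
Suppose a problem has an encoding of length $N$ and dimension $n = \Omega(N)$.
Then every program that outputs an optimal solution for all positive real
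inputs of length $N$ takes $\Omega(N \lg N)$ time on at least half of the inputs
$W(\vec x)$, $\vec x \in \Pi$.
\end{theorem}

\begin{proof}
Fix $h$, and build a new program with input $\vec x \in \R^n$. It rejects unless
$\vec x \in X$. It then simulates the given program on $W(\vec x)$, and rejects
if no leaf is reached within $h$ steps. If a leaf naming $T$ is reached, it
accepts exactly when $\cost_T(W(\vec x)) \ge K$. The new program has height
$h + O(N)$. In the case of decision trees its degree stays bounded, because $W$
is affine and the new tests have degree at most three.

By \eqref{eq:points}, the accepted set consists of those $\vec x \in \Pi$ on
which the simulation finishes. Each is a component by itself, so by
Theorem~\ref{thm:benor} there are at most $2^{O(h+N)}$ of them. This is less than
$n!/2$ when $h$ is a small enough constant times $N \lg N$ and $N$ is large.
\end{proof}

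A randomized algorithm that never errs becomes a correct deterministic one when
its coins are fixed. Averaging over $\Pi$ therefore gives the same bound for its
worst-case expected time.

Matrix dimensions are integers, and a program could conceivably exploit this.
To exclude that possibility we adapt the scaling argument of Yao~\cite{AYao}.

\begin{theorem}\label{thm:integer}
Suppose a problem has an encoding of length $N$ and dimension $n = \Omega(N)$.
Then every program without square roots that outputs an optimal solution for
all positive integer inputs of length $N$ has height $\Omega(N \lg N)$.
\end{theorem}

\begin{proof}
We first remove divisions, at a constant factor in height, by storing each value
as a numerator and a denominator and testing the sign of their product. Now
each branching node tests a polynomial in the input. Let $\mathcal F$ be the
finite set of nonzero polynomials that are tested, and for $f \in \mathcal F$
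let $f^*$ be its homogeneous part of highest degree.

We choose four constants. Surround the points of $\Pi$ by pairwise disjoint open
balls. By \eqref{eq:points} and the compactness of $X$, there is an $\eta > 0$
such that every $\vec x \in X$ with $\opt(W(\vec x)) \ge K - \eta$ lies in one of
the balls. Next choose a positive vector $\vec\xi \in \R^N$, and write
$p(\vec x) = W(\vec x) + \vec\xi$. We take $\vec\xi$ small enough that
$$|\cost_T(p(\vec x)) - \cost_T(W(\vec x))| \le \eta/2
  \qquad\text{for all $T$ and all } \vec x \in X,$$
and generic, so that $f^*(p(\vec x)) \ne 0$ for all $f \in \mathcal F$ and
$\vec x \in \Pi$. Choose $\gamma > 0$ such that these finitely many values have
absolute value at least~$2\gamma$. Finally choose $\lambda$ so large that
$$|\lambda^{-\deg f} f(\lambda p(\vec x)) - f^*(p(\vec x))| \le \gamma/2
  \qquad\text{for all $f \in \mathcal F$ and all } \vec x \in X .$$

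The new program rejects unless $\vec x \in X$, and then simulates the given
program on $\lambda p(\vec x)$. It rejects whenever a tested $f \in \mathcal F$
has absolute value below $\gamma\lambda^{\deg f}$. At a leaf naming $T$, it
accepts exactly when $\cost_T(W(\vec x)) \ge K$. If the given program has height
$h$, the new one has height $O(h+N)$. It accepts every point of $\Pi$, because
such a point passes all the added tests and has $\opt(W(\vec x)) \ge K$.

Conversely, suppose $\vec x$ is accepted at a leaf naming~$T$. For each
$f \in \mathcal F$ on its path, $f^*(p(\vec x))$ is nonzero and has the sign of
$f(\lambda p(\vec x))$. Hence, for every rational vector $\vec q$ close enough to
$p(\vec x)$, all sufficiently large integral multiples of $\vec q$ follow the
same path. So $T$ is optimal for these multiples, for $\vec q$ by homogeneity,
and for $p(\vec x)$ by continuity. It follows that
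$$\opt(W(\vec x)) \ge \cost_T(p(\vec x)) - \eta/2
  \ge \cost_T(W(\vec x)) - \eta \ge K - \eta .$$
The accepted set is thus contained in the union of $n!$ disjoint open balls and
meets each of them. Theorem~\ref{thm:benor} gives $h = \Omega(N \lg N)$.
\end{proof}

\section{Alphabetic Trees and $(\min,+)$ Convolution}
\label{sec:trees}

\subsection{Reducing the Cost of a Tree to $(\min,+)$ Convolution}

Let $n = 2^k$ with $k \ge 1$, let $\vec y = \langle 1,2,\dots,n\rangle$, and let
$I = [1,n]$. Put
$$A = 12 n^3, \qquad R = \sum_{j=0}^{k-1} 4^j, \qquad
  \Delta(u) = \frac{u(u+1)}{2},$$
so that $S_y(c) = \Delta(c)$. Each leaf of our instance has a \emph{size}
$\sigma$ and an \emph{offset} $\tau \in [0,n]$, and its weight is
$\sigma(A+\tau)$. From left to right, $W(\vec x)$ consists of
\begin{itemize}
\item for $t = 1,\dots,n$, two adjacent \emph{twins}, each of size $1/2$ and
  offset~$x_t$;
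\item for $j = 0,\dots,k-1$, the leaves of \emph{class $j$}, which have size
  $4^j$ and offsets $0,\ 2^j,\ 2\cdot 2^j,\ \dots,\ n$, in this order.
\end{itemize}
Class $j$ has $n/2^j + 1$ leaves. The instance therefore has $4n+k-2$ leaves,
and their total size is
$$n + \sum_{j=0}^{k-1} 4^j \Big(\frac{n}{2^j} + 1\Big) = n^2 + R .$$

The \emph{nominal depth} of a leaf of size $\sigma$ is $2k - \lg\sigma$. Let $B$
be the sum, over all leaves, of weight times nominal depth. It depends on
$\vec x$ only through $\sum_t x_t$. The nominal depths violate Kraft's
inequality, so some leaves must be moved down, and choosing them resembles the
coin collector's problem of Larmore and Hirschberg~\cite{LH}. The purpose of the
twins is that any set of the $x_t$'s can be moved down, wherever they lie in the
sequence. This freedom of combined pairs is also what drives the Hu--Tucker
algorithm.

The contribution of the fixed leaves is described by the sequence
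$$G(r) = \min\Big\{ \sum_{j=0}^{k-1} 8^j \Delta(d_j) ~\Big|~
   \sum_{j=0}^{k-1} 4^j d_j = r,\quad d_j \in \{-1,0,\dots,n/2^j\} \Big\},$$
where $r$ is an integer and the minimum of the empty set is~$\infty$.

\begin{theorem}\label{thm:treeconv}
For every $\vec x \in I^n$,
$$\opt(W(\vec x)) = B + 2AR + \min_{0 \le c \le n} \big( S_x(c) + G(R-c) \big),$$
and every optimal tree has height at most $2k+2$. Both statements also hold if
the leaves may be permuted.
\end{theorem}

\begin{proof}
Consider any tree, with its leaves in any order. For each leaf, let $e$ be its
depth minus its nominal depth. Kraft's equality $\sum_i 2^{-\ell_i} = 1$ reads
$\sum \sigma 2^{-e} = n^2$, where the sum is over all leaves. With
$\varphi(e) = 2 - 2^{1-e}$, this is equivalent to
\begin{equation}\label{eq:kraft}
  \sum \sigma\varphi(e) = 2R .
\end{equation}
The cost of the tree is therefore
$$B + \sum \sigma(A+\tau)e
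  = B + 2AR + \sum \sigma\big( A(e - \varphi(e)) + \tau e \big).$$
Call the last sum the \emph{excess}. Call the tree \emph{regular} if every leaf
has $e \in \{0,1\}$, and call the leaves with $e=1$ \emph{lowered}.

In a regular tree $\varphi(e) = e$ for every leaf. So the lowered leaves have
total size $2R$, and the excess is the sum of $\sigma\tau$ over them, which is at
most $2Rn < n^3$. All sizes except those of the twins are integers, so the number
of lowered twins is even, say~$2c$. Let $d_j+1$ be the number of lowered leaves
in class~$j$. Then \eqref{eq:kraft} becomes
\begin{equation}\label{eq:budget}
  c + \sum_{j=0}^{k-1} 4^j d_j = R .
\end{equation}
The lowered twins contribute at least $S_x(c)$ to the excess. Class $j$
contributes at least $4^j \cdot 2^j(0 + 1 + \dots + d_j) = 8^j\Delta(d_j)$; this
includes the case $d_j = -1$, as $\Delta(-1) = 0$. Hence the excess is at least
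\begin{equation}\label{eq:excess}
  S_x(c) + \sum_{j=0}^{k-1} 8^j \Delta(d_j).
\end{equation}

Conversely, take integers $0 \le c \le n$ and $-1 \le d_j \le n/2^j$ that
satisfy~\eqref{eq:budget}. Lower both twins for each of the $c$ smallest entries
of $\vec x$, and lower the first $d_j+1$ leaves of each class~$j$. These depths
satisfy Kraft's equality. Temporarily replace each pair of lowered twins, at
depth $2k+2$, by one leaf at depth $2k+1$. The depths now read, from left to
right, a run of $2k+1$, and then for each $j$ a run of $2k-2j+1$ followed by a
run of $2k-2j$. This sequence is nonincreasing. If we lay out intervals of length
$2^{-\text{depth}}$ in $[0,1]$ from right to left, each is therefore a dyadic
interval, so the sequence is realized by an ordered tree. Splitting the
temporary leaves gives a regular tree with the leaves in their prescribed order
and with excess exactly~\eqref{eq:excess}. In particular regular trees exist, as
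we may take $c=0$ and every $d_j = 1$.

It remains to exclude the other trees. For an integer $e \notin \{0,1\}$ we have
$e - \varphi(e) \ge |e|/4$. Indeed, equality holds at $e=2$; for $e \ge 3$ the left
side exceeds $e-2$; and for $e = -s < 0$ it is $2^{s+1} - 2 - s \ge s$. A leaf
with such an $e$ contributes at least
$\sigma|e|(A/4 - n) \ge (3n^3 - n)/2 \ge n^3$ to the excess, and no leaf
contributes a negative amount. So every optimal tree is regular, and a regular
tree has height at most $2k+2$.
\end{proof}

\subsection{Lower Bound for Alphabetic Trees via Dominance}

Each class contributes a convex function to~$G$. However, the classes change $r$
in steps of different sizes, and this makes $G$ concave on the range that we
need. Let $C = \sum_{j=0}^{k-1} 8^j$.

\begin{lemma}\label{lem:flat}
For $0 \le c \le n$ we have $G(R-c) \ge C - \Delta(c)$, with equality whenever
$c < n$.
\end{lemma}

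\begin{proof}
We use the identity
\begin{equation}\label{eq:identity}
  \Delta(2u+t) + \Delta(2u+1-t) = 8\Delta(u) + 1 + t(t-1),
\end{equation}
both sides of which expand to $4u^2 + 4u + t^2 - t + 1$. It says that the
$(\min,+)$ convolution of $\Delta$ with itself, read at the positions $4u+1$, is
an affine image of $\Delta$, and that each of these minima is attained twice.

Let $d_0,\dots,d_{k-1}$ be integers satisfying~\eqref{eq:budget}. For
$0 \le j \le k$, define the integer $c_j = \sum_{l=j}^{k-1} 4^{l-j}(1-d_l)$. Then
$c_0 = c$, $c_k = 0$, and $c_j + d_j = 4c_{j+1} + 1$. With $t_j = c_j - 2c_{j+1}$
we have $d_j = 2c_{j+1} + 1 - t_j$, so \eqref{eq:identity} gives
$$\Delta(c_j) + \Delta(d_j) = 8\Delta(c_{j+1}) + 1 + t_j(t_j-1).$$
Multiply by $8^j$ and sum over $0 \le j < k$. The terms $\Delta(c_j)$ telescope,
leaving
\begin{equation}\label{eq:telescope}
  \Delta(c) + \sum_{j=0}^{k-1} 8^j\Delta(d_j)
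  = C + \sum_{j=0}^{k-1} 8^j\, t_j(t_j-1).
\end{equation}
The $t_j$ are integers, so the right side is at least~$C$. This proves the
inequality.

Now let $c < n$. Put $c_j = \lfloor c/2^j \rfloor$, so that $c_k = 0$ and
$t_j = c_j - 2c_{j+1} \in \{0,1\}$ is the $j$th bit of~$c$. Put
$d_j = 2c_{j+1} + 1 - t_j$. Then $0 \le d_j < n/2^j$, and
$\sum_j 4^j(1-d_j) = \sum_j (4^j c_j - 4^{j+1}c_{j+1}) = c$, which
is~\eqref{eq:budget}. For this choice the right side of \eqref{eq:telescope}
equals~$C$.
\end{proof}

For example, when $n=4$ we have $R=5$ and $C=9$. The four tied choices of
$(c,d_0,d_1)$ are $(0,1,1)$, $(1,0,1)$, $(2,3,0)$, and $(3,2,0)$. At
$\vec x = \vec y$ their excesses are $0+1+8$, $1+0+8$, $3+6+0$, and $6+3+0$.

\begin{theorem}\label{thm:treeenc}
For every $N \ge 7$, the alphabetic tree problem has an encoding of length $N$
and dimension at least~$N/9$.
\end{theorem}

\begin{proof}
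First let $N = 4n+k-2$. Restrict attention to $\vec x \in I^n$ with
$\sum_t x_t = \Delta(n)$, so that $B$ is a constant, and put $K = B + 2AR + C$.
By Lemma~\ref{lem:flat}, the term $c=0$ in Theorem~\ref{thm:treeconv}
equals~$C$. Thus $\opt(W(\vec x)) \ge K$ exactly when this term is the minimum of
its antidiagonal. By \eqref{eq:dom}, that happens exactly when
$$S_x(c) - S_x(0) \;\ge\; G(R) - G(R-c) \qquad\text{for } 0 \le c \le n .$$
For $c<n$ the right side is $\Delta(c) = S_y(c)$. For $c=n$ it is at most
$\Delta(n) = S_x(n)$, so that inequality always holds. The condition is therefore
$\vec x \prec \vec y$, as \eqref{eq:encoding} requires.

For general $N$, take the largest $k$ with $4n+k-2 \le N$. Then
$N < 8n+k-1 \le 9n$. Append leaves on the right one at a time. Give each a
constant weight $w$ greater than the total weight $w'$ of the leaves before it,
which is also constant under our restriction. Making the new leaf a child of a
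new root increases the optimum by $w+w'$, and no tree with that leaf at depth one
does better. Placing it deeper increases the optimum by at least $2w > w+w'$,
since deleting a leaf does not deepen any other. So each new leaf merely shifts
$K$ by a constant.
\end{proof}

The lower bound now follows from Theorems~\ref{thm:real}
and~\ref{thm:integer}, and the upper bound from \cite{HT,GW,Knuth3}.

\begin{corollary}\label{cor:trees}
Every program for the alphabetic tree problem on $N$ weights has height
$\Omega(N \lg N)$. For programs without square roots, this holds even if the
weights are promised to be integers. The real RAM complexity of the problem is
$\Theta(N \lg N)$.
\end{corollary}

The lower bound carries over to optimal binary search trees, which contain
alphabetic trees as the case where successful searches have weight zero. Also,
Theorem~\ref{thm:treeconv} allows the leaves to be permuted, so the instance
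without padding is an encoding for Huffman's problem. Its optimal trees have
height at most $2k+2 \le 2\lg N$, and Theorem~\ref{thm:real} gives:

\begin{corollary}\label{cor:huffman}
For $N = 2^{k+2}+k-2$, every program that computes the codeword lengths of an
optimal prefix code for $N$ weights takes $\Omega(N \lg N)$ time on some input
for which all optimal codewords have length at most $2\lg N$. In particular, no
real RAM algorithm runs in $O(N \lg L)$ time, where $L \ge 2$ is the length of
the longest codeword.
\end{corollary}

\section{Matrix Chains and $(\min,+)$ Convolution}
\label{sec:chains}

\subsection{Reducing the Cost of a Chain to $(\min,+)$ Convolution}

List the vertices of a weighted polygon as $V_1, V_2, \dots$ in order of
nondecreasing weight, breaking ties in any way we like. We rely on one
structural theorem of Hu and Shing; see also Schwartz and Weiss~\cite{SW}, who
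repaired a lemma in the original paper.

\begin{theorem} {\rm \cite[Theorem~1]{HS1}} \label{thm:hs}
Some optimal triangulation contains both $V_1V_2$ and $V_1V_3$, each as a side or
a diagonal.
\end{theorem}

It has a well-known consequence \cite{HS1,FYao}.

\begin{fact}\label{fact:branch}
If the polygon has at least four vertices, and $V_2$ and $V_3$ are the two
neighbors of $V_1$, then some optimal triangulation contains $V_2V_3$ or
$V_1V_4$.
\end{fact}

\begin{proof}
An optimal triangulation without $V_2V_3$ has a diagonal at~$V_1$. If that
diagonal is not $V_1V_4$, consider the part it cuts off that contains~$V_4$. This
part contains $V_1$ and only one of $V_2,V_3$, so $V_4$ is its third vertex in
the order. Retriangulate the part using Theorem~\ref{thm:hs}.
\end{proof}

We describe a polygon by its cyclic sequence of weights. The unsorted vector
enters as a row of teeth separated by vertices of weight~$3$. Put
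$$h(v,z) = \min\{6vz,\ 9z+9v\}, \qquad H_x(v) = \sum_{t=1}^n h(v,x_t).$$
The two terms of $h(v,z)$ are the costs of the two triangulations of the
quadrilateral $\langle v,3,z,3\rangle$.

\begin{lemma}\label{lem:teeth}
If $0 < v \le 3$ and every $x_t \ge 3$, then the polygon
$\langle v, 3, x_1, 3, x_2, \dots, 3, x_n, 3\rangle$ has optimal cost $H_x(v)$.
\end{lemma}

\begin{proof}
Joining $v$ to all the separating vertices achieves $H_x(v)$. We prove by
induction on $n$ that nothing is cheaper; the case $n=1$ is the definition
of~$h$. For $n \ge 2$, apply Fact~\ref{fact:branch} with $V_1 = v$, with $V_2$ and
$V_3$ its neighbors, and with $V_4$ another separating vertex. The diagonal
$V_1V_4$ splits the polygon into two smaller ones of the same form, to which the
induction hypothesis applies.

The diagonal $V_2V_3$ cuts off a triangle of cost $9v$ and leaves a polygon with
$2n-1$ triangles and all weights at least~$3$. A triangle with weights
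$p,q,s \ge 3$ costs at least $27 + 9\big((p-3)+(q-3)+(s-3)\big)$, and every $x_t$
belongs to some triangle. The total cost is thus at least
$$9v + 27(2n-1) + 9\sum_t (x_t-3) \;=\; 9v + 27(n-1) + 9\sum_t x_t
  \;\ge\; \sum_t (9x_t + 9v) \;\ge\; H_x(v). \qedhere$$
\end{proof}

Below the teeth we attach a ladder of fixed weights
$0 < u_0 < u_1 < \dots < u_n < u_{n+1} = 3$, whose values are chosen in the next
subsection. For $1 \le j \le n+1$ and $0 < v \le u_j$, define the polygon
$$Q_x(v,j) = \langle v;\ u_j, u_{j+1}, \dots, u_n;\
   3, x_1, 3, \dots, 3, x_n, 3;\ u_n, \dots, u_{j+1}, u_j \rangle ,$$
and let $q_x(v,j)$ be its optimal cost. Each ladder weight has a left copy and a
right copy, and we regard the outermost $3$'s as the two copies of~$u_{n+1}$.
Our instance is $W(\vec x) = Q_x(u_0,1)$, which has $4n+2$ vertices.

\begin{theorem}\label{thm:chainconv}
Suppose every $x_t \ge 3$. Then $q_x(v,n+1) = H_x(v)$, and for $j \le n$,
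\begin{equation}\label{eq:rec}
  q_x(v,j) = \min\big\{\, v u_j^2 + u_j^2 u_{j+1} + q_x(u_j,j+1),\ \
                          2 v u_j u_{j+1} + q_x(v,j+1) \,\big\}.
\end{equation}
Consequently there are numbers $g_0,\dots,g_n$, independent of $\vec x$, such
that
$$\opt(W(\vec x)) = \min_{0 \le i \le n} \big( H_x(u_i) + g_{n-i} \big).$$
\end{theorem}

\begin{proof}
The first claim is Lemma~\ref{lem:teeth}. For \eqref{eq:rec}, apply
Fact~\ref{fact:branch} with $V_1 = v$, with $V_2$ and $V_3$ the two copies of
$u_j$, and with $V_4$ the left copy of~$u_{j+1}$.

The diagonal $V_2V_3$ cuts off a triangle of cost~$vu_j^2$. In what remains,
apply Theorem~\ref{thm:hs} to the left $u_j$, the right $u_j$, and the right
$u_{j+1}$, in this order. We may then cut off their triangle, of cost
$u_j^2u_{j+1}$, and are left with $Q_x(u_j,j+1)$. So the best triangulation
containing $V_2V_3$ has the first cost in~\eqref{eq:rec}.

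The diagonal $V_1V_4$ cuts off the left $u_j$, at cost $vu_ju_{j+1}$. In what
remains, apply Fact~\ref{fact:branch} to $v$, the right $u_j$, the left
$u_{j+1}$, and the right $u_{j+1}$, in this order. Either of the two diagonals
cuts off another triangle of cost $vu_ju_{j+1}$. One leaves $Q_x(u_j,j+1)$ and
the other leaves $Q_x(v,j+1)$. The latter is no more expensive, because
$v \le u_j$ and costs are monotone in the weights. So the best triangulation
containing $V_1V_4$ has the second cost in~\eqref{eq:rec}.

Finally, unroll \eqref{eq:rec} starting from $q_x(u_0,1)$. Each sequence of
choices ends in a term $q_x(u_i,n+1) = H_x(u_i)$, and its other terms do not
involve~$\vec x$. Let $g_{n-i}$ be the least sum of these other terms among the
sequences that end with~$u_i$.
\end{proof}

\subsection{Lower Bound for Matrix Chains via Dominance}

For $v > 3/2$, let $\zeta(v) = 3v/(2v-3)$, a decreasing function. Since
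$6vz - 9z - 9v = (6v-9)(z - \zeta(v))$, we have
\begin{equation}\label{eq:H}
  H_x(v) = 6v\sum_t x_t - (6v-9)\,E_x(\zeta(v)).
\end{equation}
Thus the $i$th term of the antidiagonal measures $E_x$ at $\zeta(u_i)$.

We define the ladder and the vector $\vec y$ together, from the top down. Set
$u_{n+1} = 3$ and $u_n = 2$. For $j = n, n-1, \dots, 1$, set
\begin{align*}
  y_j &= \zeta(u_j), \\
  M_j &= 2\sum_{l=j}^n u_l u_{l+1} - u_j^2 + 6\sum_{t=j}^n y_t + 9(j-1), \\
  u_{j-1} &= u_j - u_j^2\,(u_{j+1} - u_j)/M_j .
\end{align*}
By induction, $M_j \ge 6y_n = 36$ and $u_j^2 \le 4$, so
$0 < u_j - u_{j-1} \le (u_{j+1}-u_j)/9$. The gaps below $u_n$ therefore sum to
less than $1/8$, and every step is well defined. We obtain
$$15/8 < u_0 < \dots < u_n = 2 \qquad\text{and}\qquad
  6 = y_n < \dots < y_1 < \zeta(u_0).$$
Let $I = [y_n,y_1]$ and $K = \opt(W(\vec y))$.

\begin{lemma}\label{lem:chainflat}
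For every $0 \le i \le n$, we have $H_y(u_i) + g_{n-i} = K$.
\end{lemma}

\begin{proof}
Let $F_j(v) = 2v\sum_{l=j}^n u_lu_{l+1} + H_y(v)$. This is the cost, at
$\vec x = \vec y$, of taking the second choice in \eqref{eq:rec} at all steps from
$j$ on. For $1 \le j \le n$, let
$$D_j(v) = F_j(v) - \big( vu_j^2 + u_j^2u_{j+1} + F_{j+1}(u_j) \big).$$
The function $D_j$ is increasing, because $H_y$ is increasing and
$2u_ju_{j+1} > u_j^2$. Substitution gives $D_j(u_j) = u_j^2(u_{j+1}-u_j)$.

The difference $6vy_t - (9y_t+9v)$ is increasing in $v$ and vanishes at
$v = u_t$. So $h(v,y_t)$ has slope $6y_t$ for $v < u_t$ and slope $9$ for
$v > u_t$. It follows that $D_j$ is linear on $[u_{j-1},u_j]$, with slope
exactly~$M_j$. The definition of $u_{j-1}$ now gives $D_j(u_{j-1}) = 0$, and hence
$D_j(v) \le 0$ for $0 < v \le u_{j-1}$.

We claim that $q_y(v,j) = F_j(v)$ whenever $0 < v \le u_{j-1}$. This holds for
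$j = n+1$. If it holds for $j+1$, then the two costs in \eqref{eq:rec} are
$F_j(v) - D_j(v)$ and $F_j(v)$, so it holds for~$j$. The same calculation shows
that the second choice is always optimal in this range, and that the first choice
is also optimal when $v = u_{j-1}$.

Starting from $q_y(u_0,1)$, take the first choice at steps $1,\dots,i$ and the
second choice afterwards. At each step $j \le i$ the current value of $v$ is
$u_{j-1}$, and at each later step it is $u_i \le u_{j-1}$. Every choice is thus
optimal, so this sequence costs $K$, and it ends with~$u_i$. No sequence costs
less than~$K$.
\end{proof}

\begin{theorem}\label{thm:chainenc}
For every $N \ge 6$, the matrix chain problem has an encoding of length $N$ and
dimension $n = \lfloor (N-2)/4 \rfloor$.
\end{theorem}

\begin{proof}
First let $N = 4n+2$, and let $\vec x \in I^n$ satisfy
$\sum_t x_t = \sum_t y_t$. All entries of $\vec x$ and $\vec y$ are below
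$\zeta(u_0)$, so \eqref{eq:H} gives $H_x(u_0) = H_y(u_0)$. By
Lemma~\ref{lem:chainflat}, the term $i=0$ in Theorem~\ref{thm:chainconv}
equals~$K$. Thus $\opt(W(\vec x)) \ge K$ exactly when this term is the minimum of
its antidiagonal. By \eqref{eq:dom} and Lemma~\ref{lem:chainflat}, that happens
exactly when
$$H_x(u_i) - H_x(u_0) \;\ge\; g_n - g_{n-i} \;=\; H_y(u_i) - H_y(u_0)
  \qquad\text{for } 1 \le i \le n .$$
Since $6u_i - 9 > 0$, equation \eqref{eq:H} turns these inequalities into
$E_x(y_i) \le E_y(y_i)$. By Fact~\ref{fact:excess}, they are equivalent to
$\vec x \prec \vec y$.

For other $N$, insert up to three more copies of $u_0$ next to the existing one.
While there are at least three copies, apply Theorem~\ref{thm:hs} to three
consecutive copies, and cut off the middle one at cost~$u_0^3$. When two remain,
apply it to these two and the $u_1$ adjacent to the second, and cut off the second
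at cost $u_0^2u_1$. So the padding merely shifts $K$ by a constant.
\end{proof}

Theorems~\ref{thm:real} and~\ref{thm:integer} again supply the lower bound, and
\cite{HS1,HS2} the upper bound.

\begin{corollary}\label{cor:chains}
Every program for the matrix chain problem on $N$ dimensions has height
$\Omega(N \lg N)$. For programs without square roots, this holds even if the
dimensions are promised to be integers. The real RAM complexity of the problem
is $\Theta(N \lg N)$.
\end{corollary}

\section{Conclusion}

Both problems take as long as sorting on the real RAM, although their answers
have only $O(N)$ bits. On our hard inputs the work lies entirely in certifying
optimality: a single solution, the one for the first term of the antidiagonal, is
optimal for all $n!$ of them. It seems worthwhile to look for such antidiagonals
in other problems with few possible answers whose best algorithms use mergeable
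heaps.

Three questions remain. First, our argument passes through recognizing the
permutations of a fixed vector, which a randomized algorithm can do with small
error in linear time by evaluating $\prod_t (s - x_t)$ at a random point. Do the
lower bounds nevertheless hold for bounded-error algorithms? Second, the gaps in
our ladder shrink exponentially. Can matrix chains with polynomially bounded
integer dimensions be ordered in linear time on a word RAM? Third, for general
optimal binary search trees our bound is far below Knuth's $O(N^2)$. Can one prove,
unconditionally, that they require $\omega(N \lg N)$ time?

\end{document}
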